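% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification\magstep1
\define\CC{\bold C}
\define\QQ{\bold Q}
\define\ZZ{\bold Z}
\define\ca{\Cal A}
\define\cb{\Cal B}
\define\ch{\Cal H}
\define\co{\Cal O}
\define\cp{\Cal P}
\define\Irr{\text{\rm Irr}}
\define\tr{\text{\rm tr}}
\define\Deg{\text{\rm Deg}}
\define\Feg{\text{\rm Feg}}
\topmatter
\title From braids to characters of spetsial reflection groups\endtitle
\endtopmatter
\document

\head Introduction\endhead
\subhead 0.1\endsubhead
Let $W\subset GL(V)$ be a finite Coxeter group. Lusztig and Yun \cite{LY}
attached to $W$ a matrix $\Psi=AA'A''$ whose rows correspond to conjugacy
classes and whose columns correspond to the set $\Irr(W)$ of irreducible
representations. Here $A$ is a rescaled character table of the Hecke algebra,
$A'$ is a part of the nonabelian Fourier matrix, and $A''$ divides a class
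function by $y\mapsto\det(q-y)$. In \cite{L24}, $\Psi$ is used to pass from
classes to strata, whether or not $W$ is crystallographic. This depends on the
fact that the division leaves no remainder. For Weyl groups that fact comes
from counting points in a reductive group. In the remaining cases it was found
by computation, and \cite{L24, 4.1} calls it a miracle.

Hecke algebras and Fourier matrices exist for a much larger family, the
spetsial complex reflection groups \cite{M95}, \cite{M00}, \cite{BMM}. We show
that the division is exact for all braids of the groups $G(e,1,n)$ and (in the
sense of 4.6) of the groups $G(e,e,n)$. We also show, by an argument which
treats all spetsial groups at once, that it is exact for periodic elliptic
braids. Neither proof uses a reductive group.

\subhead 0.2\endsubhead
Let $W\subset GL(V)$ be spetsial, with braid group $\cb$, Hecke algebra $\ch$
and Fourier matrix $A'=(A'_{E,E'})_{E,E'\in\Irr(W)}$. Let $E_q$ be the
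deformation of $E\in\Irr(W)$ to $\ch$. For $h\in\ch$ consider the class function
$$f_h(y)=\sum_{E,E'}\tr(h,E_q)A'_{E,E'}\tr(y,E'),\qquad y\in W.$$
Put $m(w)=\dim\ker(w-1)$. For $\beta\in\cb$ with image $w\in W$, define
$\Psi_{\beta,E}$ by
$$\sum_E\Psi_{\beta,E}\tr(y,E)=(q-1)^{m(w)}f_\beta(y)/\det(q-y).$$
If $W$ is real and $\beta$ is the positive lift of an element of minimal length
in a class $C$, this is the entry $\Psi_{C,E}$ of \cite{L24}, with $q=v^2$.

\proclaim{Theorem 0.3}Let $W=G(e,1,n)$, $e\ge2$. For all $\beta\in\cb$ and
$E\in\Irr(W)$ we have $\Psi_{\beta,E}\in\ZZ[q,q^{-1}]$. If $\beta$ is a product
of the standard generators $T_0,\dots,T_{n-1}$, then $\Psi_{\beta,E}\in\ZZ[q]$.
\endproclaim
Note that the coefficients are rational integers, although the entries of $A$
and $A'$ involve $e$-th roots of unity. The analogue for $G(e,e,n)$ is in 4.6.

\proclaim{Theorem 0.4}Let $W$ be any irreducible spetsial group. Let $w\in W$
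satisfy $m(w)=0$ and $wx=e^{2\pi i\theta}x$, where $\theta\in\QQ$ and $x$ is on
no reflecting hyperplane. Let $\beta$ be the braid given by the path
$t\mapsto e^{2\pi i\theta t}x$, $0\le t\le1$. Then each $\Psi_{\beta,E}$ is a
Laurent polynomial in a root of $q$.
\endproclaim

\subhead 0.5\endsubhead
The idea behind 0.3 is to regard the $e$ parameters of the Ariki--Koike algebra
as a diagonal matrix. We prove that the character table extends to a function
on the whole of $GL_e$, equivariant for conjugation and defined over $\ZZ$ (see
3.3). The Fourier transform then replaces the diagonal matrix of $e$-th roots of
unity by a cyclic permutation matrix. For that matrix, divisibility by
$\det(q-y)$ is a residue computation.

The idea behind 0.4 is that an eigenvector of $y$ determines a braid, and the
value of the symmetrizing trace on this braid has no poles.

\subhead 0.6\endsubhead
The closest earlier work is that of Trinh \cite{T}, who extended $\Psi$ to
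braids of Coxeter groups. For Weyl groups he proved polynomiality for positive
braids \cite{T, Theorem 9}, and 0.4 for $\theta>0$ \cite{T, Theorem 12}, the
latter phrased in terms of rational Cherednik algebras. For other Coxeter groups
he treated the $\theta$ whose denominator divides just one degree. Formula 5.2(a)
is \cite{T, Theorem 10} in the real case; for powers of Coxeter elements in
spetsial groups see Miller \cite{Mi}.

Cuntz \cite{Cu} expressed Malle's Fourier matrices through exterior powers. The
operators in 3.2 are suggested by the skein algebra of the torus \cite{MS}, and
the computation in 4.2 is a finite form of the boson--fermion correspondence.
Ratios of Schur elements were used by Griffeth and Juteau \cite{GJ} to find the
support of the spherical Cherednik module; 5.3 is in the same spirit.

\subhead 0.7\endsubhead
Two questions are left open. For the twelve exceptional spetsial groups which
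are not real, we treat only the braids in 0.4. Also, we do not define strata
for a complex reflection group; example 6.2 shows a difficulty in copying the
rule of \cite{L24, \S3}.

\head 1. Preliminaries\endhead
\subhead 1.1\endsubhead
In this section $W\subset GL(V)$ is any finite complex reflection group. Let
$\ca$ be its set of reflecting hyperplanes, let $V^0$ be their complement and
let $\cb=\pi_1(V^0/W,x_0)$. For $H\in\ca$ let $\alpha_H$ be a linear form with
kernel $H$, and let $W_H$ be the pointwise stabilizer of $H$, of order $e_H$.
Fix a $W$-invariant function $H\mapsto k_H\in\{0,1\}$. The algebra $\ch$ is the
quotient of $\CC[q^{\pm1}][\cb]$ by the relations
$$(s-q^{k_H})(1+s+\dots+s^{e_H-1})=0,$$
where $s$ is a braid reflection around $H$. It is free of rank $|W|$ (see
\cite{CCPP} and the references there). In 0.2 all $k_H$ are $1$.

\subhead 1.2\endsubhead
Let $\co$ be the ring of entire functions of a variable $\nu$. We put
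$q^c=e^{2\pi i\nu c}$ for $c\in\QQ$. Let
$$\sigma_H=k_H\sum_{u\in W_H}u,\qquad \kappa=\sum_H\sigma_H,\qquad
\omega=\sum_H\sigma_H\,d\alpha_H/\alpha_H.$$
The element $\kappa$ is central in $\CC[W]$; it acts on $E$ by an integer
$\kappa_E$. We have $d\omega=\omega\wedge\omega=0$. For a path $\gamma$ in $V^0$,
let $M_\gamma\in\co[W]$ be the final value of the solution of $dM=\nu M\omega$
along $\gamma$ with initial value $1$. If $\beta\in\cb$ is given by a path
$\gamma$ from $x_0$ to $wx_0$, put $\rho(\beta)=M_\gamma w$.

By \cite{BMR, \S4}, $\rho$ defines a homomorphism $\ch\to\co[W]$. It reduces to
the identity of $\CC[W]$ at $\nu=0$, so it is an isomorphism over $\CC[[\nu]]$,
and $\tr(h,E_q)=\tr(\rho(h),E)$. Changing $x_0$ conjugates $\rho$. We record
three evident facts.

(a) The coefficient of $\nu^j$ in $M_\gamma$ is a linear combination of products
of $j$ elements of $\bigcup_HW_H$.

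(b) If $u$ is such a product and $y\in W$, then $uy-y$ has rank $\le j$. Hence
the multiplicities of an eigenvalue in $uy$ and in $y$ differ by at most $j$.

(c) For the path $t\mapsto e^{2\pi ict}x$, $0\le t\le1$, we have
$M_\gamma=q^{c\kappa}$.

\head 2. Traces on the affine Hecke algebra\endhead
\subhead 2.1\endsubhead
Let $\hat\ch_n$ be the affine Hecke algebra of $GL_n$ over $\ZZ[q^{\pm1}]$. It is
generated by $T_1,\dots,T_{n-1}$, with $(T_i-q)(T_i+1)=0$, and by commuting
invertible elements $L_1,\dots,L_n$. For a Laurent polynomial $f$ in the $L_i$,
$$T_if=f^{s_i}T_i+(q-1)\partial_if,\qquad
\partial_if=(f-f^{s_i})/(1-L_i/L_{i+1}).$$
For $\bold j\in\ZZ^n$ put $L^{\bold j}=L_1^{j_1}\dots L_n^{j_n}$. The value of
$\partial_iL^{\bold j}$ at $(1,\dots,1)$ is $j_{i+1}-j_i$. Let
$K=\QQ[q^{\pm1},(q-1)^{-1}]$.

\proclaim{Lemma 2.2}The $K$-module $K\otimes\hat\ch_n$ is spanned by the
commutators and the monomials $L^{\bold j}$.
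\endproclaim
This is clear for $n=1$; let $n\ge2$. For $1\le k<n$ let
$\cp_k\cong\hat\ch_k\otimes\hat\ch_{n-k}$ be generated by the $L_i^{\pm1}$ and
the $T_i$ with $i\ne k$. Write $\equiv$ for congruence modulo the $K$-span of the
commutators and of all the $\cp_k$. By induction on $n$ it is enough to prove
that every element is $\equiv0$.

Let $\ch^k$ be generated by the $L_i^{\pm1}$ and $T_1,\dots,T_{k-1}$. We show, by
descending induction on $k$, that every element is $\equiv xT_k\dots T_{n-1}$
with $x\in\ch^k$. For $k=n$ there is nothing to prove. For $k\ge2$ we have
$$\ch^k=\ch^{k-1}+\ch^{k-1}T_{k-1}\ch^{k-1}.$$
If $x\in\ch^{k-1}$ then $xT_k\dots T_{n-1}\in\cp_{k-1}$. If $x=x'T_{k-1}x''$ with
$x',x''\in\ch^{k-1}$, move $x''$ to the right across $T_k\dots T_{n-1}$. Each
error term lacks some $T_i$ with $i\ge k$, so it is $\equiv0$. Bringing the last
factor cyclically to the front completes the induction step. Thus every element
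is $\equiv fc$, where $c=T_1\dots T_{n-1}$ and $f$ is a Laurent polynomial.

In the same way $fL_ic\equiv fcL_{i'}\equiv fL_{i'}c$, where $i\mapsto i'$ is an
$n$-cycle. Hence, if $f$ is homogeneous of degree $d$, then
$fc\equiv f(1,\dots,1)t_d$, where $t_d=L_1^dc$. It remains to show that
$t_d\equiv0$.

For a monomial $f=L^{\bold j}$ of degree $d$, put $G_0(f)=fT_1c$ and
$G_i(f)=fcT_i$ for $1\le i<n$. The quadratic relation gives
$$G_0(f)\equiv(q-1)t_d\equiv G_{n-1}(f).\tag a$$
Since $T_ic=cT_{i-1}$ for $i\ge2$, we have for $1\le i<n$
$$G_i(f)\equiv T_ifc\equiv G_{i-1}(f^{s_i})+(q-1)(j_{i+1}-j_i)t_d.\tag b$$
Start with $G_{n-1}(L^{\bold j})$ and apply (b) for $i=n-1,\dots,1$ in turn.
Comparing with (a) we obtain
$$0\equiv(q-1)\sum_{i<n}(j_n-j_i)t_d=(q-1)(nj_n-d)t_d.$$
We can choose $\bold j$ of degree $d$ with $nj_n\ne d$. The lemma follows.

\head 3. The Fourier matrix and the group $GL_e$\endhead
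\subhead 3.1\endsubhead
In this section and the next, $W=G(e,1,n)$ with $e\ge2$, acting on $V=\CC^n$ by
monomial matrices. Let $\zeta=e^{2\pi i/e}$. The letters $a,b$ run over
$\{0,\dots,e-1\}$ and are read modulo $e$.

Fix $\epsilon\in\{0,1\}$ and put $(s_0,\dots,s_{e-1})=(\epsilon,0,\dots,0)$. Take
$k_H=\epsilon$ for the coordinate hyperplanes and $k_H=1$ for the others. Then
$\ch$ is the Ariki--Koike algebra: the quotient of $\CC\otimes\hat\ch_n$ by
$\prod_a(L_1-u_a)=0$, where $u_a=\zeta^aq^{s_a}$ and $T_0=L_1$. The case
$\epsilon=1$ is that of 0.3. The case $\epsilon=0$ will serve for $G(e,e,n)$.

The set $\Irr(W)$ is indexed by the $e$-tuples of partitions
$\lambda=(\lambda^a)$ of total size $n$, the component $\lambda^a$ carrying the
character $\xi\mapsto\xi^a$ of the group of $e$-th roots of unity. For
indeterminates $u_a$, the character $\chi_\lambda$ of the Ariki--Koike algebra
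maps $\hat\ch_n$ into $\ZZ[q^{\pm1},u_a^{\pm1}]$, since Specht modules are
defined over this ring \cite{DJM}. By the seminormal form \cite{AK},
$$\chi_\lambda(L^{\bold j})=\sum\prod_{i=1}^n(u_{a(i)}q^{c(i)})^{j_i}.\tag a$$
The sum is over the standard tableaux of shape $\lambda$; the box containing $i$
lies in component $a(i)$ and has content $c(i)$.

\subhead 3.2\endsubhead
Fix $r\ge n$. Let $v_a$ be the standard basis of $\ZZ^e$, and let
$$\Lambda=\bigwedge\nolimits^{er+\epsilon}(\ZZ^e\otimes\ZZ[z]).$$
We extend scalars without comment. The group $GL_e$ acts on $\Lambda$, preserving
the degree in $z$. We have $\Lambda=\bigoplus\Lambda_{\bold N}$, where
$\bold N=(N_a)$, $\sum N_a=er+\epsilon$, and $\Lambda_{\bold N}$ has the basis
$$|\bold N,\lambda\rangle=\bigwedge_{a=0}^{e-1}\bigwedge_{i=1}^{N_a}
v_az^{\lambda^a_i+N_a-i}.$$
Here $\lambda^a$ has at most $N_a$ parts. We call $\bold N^0=(r+s_a)$ the
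principal sector and write $|\lambda\rangle=|\bold N^0,\lambda\rangle$. Let
$\Lambda^0$ be the part of $\Lambda$ of lowest degree. It is stable under $GL_e$,
and is spanned by the $|\bold N,\emptyset\rangle$ with $\bold N$ a permutation
of $\bold N^0$.

Let $F=(\zeta^{ab})\in GL_e(\CC)$, and let
$$A'_{\lambda,\mu}=\text{the coefficient of }|\mu\rangle\text{ in }
(\det F)^{-r}F|\lambda\rangle.$$
This matrix is symmetric, because $F$ is, and it does not depend on $r$. For
$\epsilon=1$ it is the part indexed by $\Irr(W)$ of Malle's Fourier matrix
\cite{M95, \S4}, written with exterior powers as in \cite{Cu}. (Conventions differ
by complex conjugation. Ours is fixed by 6.1.)

For an endomorphism $Z$ of $\ZZ^e\otimes\ZZ[z]$, let $\hat Z$ be the derivation
which it induces on $\Lambda$. Let $D(v_az^k)=q^{k+1-r}v_az^k$. For $g\in GL_e$
and $j\in\ZZ$ put
$$Q_j(g)=\widehat{z(gD)^j}.$$

\proclaim{Proposition 3.3}Let $h\in\hat\ch_n$. There is a regular map
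$\Theta_h:GL_e\to\text{\rm Hom}(\Lambda^0,\Lambda)$ with the following
properties.

(i) $\Theta_h(g)$ is a $K$-linear combination, independent of $g$, of the
products $Q_{j_n}(g)\dots Q_{j_1}(g)$.

(ii) $\Theta_h(xgx^{-1})=x\Theta_h(g)x^{-1}$ for $x,g\in GL_e$.

(iii) If $g=\text{\rm diag}(g_a)$, then
$\Theta_h(g)|\emptyset\rangle=\sum_\lambda\chi_\lambda(h)|\lambda\rangle$, where
$u_a=g_aq^{s_a}$.

(iv) The matrix entries of $\Theta_h$ lie in $\ZZ[q^{\pm1}]\otimes\ZZ[GL_e]$.
\endproclaim
By 2.2, $h$ equals some $\sum c_{\bold j}L^{\bold j}$, with $c_{\bold j}\in K$,
modulo commutators. Put
$\Theta_h(g)=\sum c_{\bold j}Q_{j_n}(g)\dots Q_{j_1}(g)$. Then (i) and (ii) hold.

Let $g$ be diagonal. The operator $Q_j(g)$ raises one exponent
$k=\lambda^a_i+N_a-i$ by $1$ and multiplies by $(g_aq^{k+1-r})^j$. The result is
zero unless this adds a box to $\lambda^a$. If the new box has content $c$, then
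$k+1-r=c+N_a-r$. So 3.1(a) gives (iii). It gives the same formula for the other
basis vectors of $\Lambda^0$, with the $s_a$ permuted. In particular, the
restriction of $\Theta_h$ to the diagonal torus $T$ has entries in
$\ZZ[q^{\pm1}]\otimes\ZZ[T]$.

We prove (iv). Let $R=\ZZ[GL_e]$ and $R'=\ZZ[GL_e\times T]$. The map
$(x,g)\mapsto xgx^{-1}$ is dominant over every field. So it induces an inclusion
$R\subset R'$ which stays injective modulo each prime, and $R'/R$ is torsion
free. Therefore
$$\ZZ[q^{\pm1}]\otimes(R'/R)\to K\otimes(R'/R)$$
is injective. An entry of $\Theta_h$ lies in $K\otimes R$. By (ii) and the
preceding paragraph it also lies in $\ZZ[q^{\pm1}]\otimes R'$. Hence it lies in
$\ZZ[q^{\pm1}]\otimes R$.

\subhead 3.4\endsubhead
Let $\bold u=\text{diag}(\zeta^a)$, and define $X\in GL_e(\ZZ)$ by
$Xv_a=v_{a-1}$. We have $F\bold uF^{-1}=X$. Since $Fv_0=\sum_bv_b$, the vector
$v=(\det F)^{-r}F|\emptyset\rangle\in\Lambda^0$ has all coordinates $\pm1$.
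Write $f_h=\sum_\mu(f_h:\mu)\mu$. By 3.3(iii) and 3.3(ii),

(a) $\sum_\mu(f_h:\mu)|\mu\rangle$ is the component in the principal sector of
$$(\det F)^{-r}F\Theta_h(\bold u)|\emptyset\rangle=\Theta_h(X)v.$$
By 3.3(iv) we deduce:

(b) $(f_h:\mu)\in\ZZ[q^{\pm1}]$ for all $h\in\hat\ch_n$ and all $\mu$.

\head 4. Proof of Theorem 0.3\endhead
\subhead 4.1\endsubhead
We keep $\epsilon\in\{0,1\}$ arbitrary. An element of $\Lambda_{\bold N}$ is a
polynomial in $e$ sets of variables $\bold x_a$, of sizes $N_a$, which is
antisymmetric in each set. Dividing by the Vandermonde determinants, we identify
$\Lambda_{\bold N}$ with the ring of polynomials symmetric in each set. Then
$|\bold N,\lambda\rangle$ becomes the product of the Schur functions
$s_{\lambda^a}(\bold x_a)$.

Let $p_{k,a}$ be the $k$-th power sum in $\bold x_a$, and put
$$p'_{k,a}=q^kp_{k,a}-p_{k,a+1}\qquad(k\ge1).$$
Let $K'=\CC\otimes K$. Let $\Lambda'_{\bold N}$ be the $K'$-subalgebra of
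$K'\otimes\Lambda_{\bold N}$ generated by the $p'_{k,a}$, and let
$\Lambda'=\bigoplus\Lambda'_{\bold N}$. It contains $\Lambda^0$.

\proclaim{Lemma 4.2}Each operator $Q_j(X)$ preserves $\Lambda'$.
\endproclaim
The operator $Q_0(X)=\hat z$ is multiplication by
$\sum_ap_{1,a}=(q-1)^{-1}\sum_ap'_{1,a}$, so it preserves $\Lambda'$. For
$\delta=\pm1$ let $S_\delta=\widehat{(XD)^\delta}$. From $Dz=qzD$ we get
$$[S_\delta,Q_j(X)]=(q^\delta-1)Q_{j+\delta}(X).$$
It is therefore enough to show that $S_\delta$ preserves $\Lambda'$.

Now $S_\delta$ is a sum over $a$ of operators which replace a factor
$v_a\phi(z)$ by $q^{\delta(1-r)}v_b\phi(q^\delta z)$, where $b=a-\delta\ne a$. Fix
$a$ and $\bold N$ with $N_a>0$. The corresponding operator maps
$\Lambda_{\bold N}$ to $\Lambda_{\bold N'}$, where $N'_a=N_a-1$ and $N'_b=N_b+1$.
Up to a factor $\pm q^{\delta(1-r)}$ which does not depend on $f$, it sends $f$ to
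$$\sum_{x\in\bold x_b}
\frac{\prod_{x'\in\bold x_a}(q^\delta x-x')}
{\prod_{x'\in\bold x_b-\{x\}}(x-x')}\,
f(\bold x_a\cup\{q^\delta x\},\bold x_b-\{x\}).\tag a$$
Here $\bold x_a,\bold x_b$ have sizes $N'_a,N'_b$, and the other sets of
variables are unchanged.

Suppose that $f$ is a polynomial in the $p'_{k,c}$. The substitution
$$p_{k,a}\mapsto p_{k,a}+q^{\delta k}z^k,\qquad p_{k,b}\mapsto p_{k,b}-z^k$$
changes each $p'_{k,c}$ by a multiple of $z^k$ with coefficient in
$\ZZ[q^{\pm1}]$. So it turns $f$ into a polynomial
$\tilde f(z)\in\Lambda'_{\bold N'}[z]$, and the last factor in (a) is
$\tilde f(x)$. By the residue theorem, (a) is the coefficient of $z^{-1}$ in the
expansion at $\infty$ of
$$\tilde f(z)\frac{\prod_{x'\in\bold x_a}(q^\delta z-x')}
{\prod_{x'\in\bold x_b}(z-x')}
=q^{\delta N'_a}z^{N'_a-N'_b}\tilde f(z)
\exp\sum_{k\ge1}\frac{p_{k,b}-q^{-\delta k}p_{k,a}}{kz^k}.$$
The numerator $p_{k,b}-q^{-\delta k}p_{k,a}$ equals $q^{-k}p'_{k,b}$ if
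$\delta=1$, and $-p'_{k,a}$ if $\delta=-1$. Hence (a) lies in
$\Lambda'_{\bold N'}$, as required.

\subhead 4.3\endsubhead
For $\xi^e=1$ put $\pi_{k,\xi}=\sum_a\xi^{-a}p_{k,a}$. A cycle of $y\in W$ has a
type $(k,\xi)$, where $k$ is its length and $\xi$ is the product of its entries.
Let $\pi_y$ be the product of the $\pi_{k,\xi}$ over the cycles of $y$. Then
$\det(q-y)=\prod(q^k-\xi)$, and $m(y)$ is the number of cycles with $\xi=1$.

In the principal sector we have $N_a\ge n$. So the $\pi_y$, one for each
conjugacy class, form a basis of the symmetric polynomials of degree $n$. The
characteristic map
$$f\mapsto|W|^{-1}\sum_yf(y)\pi_y$$
takes $\lambda$ to $|\lambda\rangle$ \cite{Mac, I, Appendix B}. Moreover
$$\sum_a\xi^{-a}p'_{k,a}=(q^k-\xi)\pi_{k,\xi}.$$
Hence the part of degree $n$ of $\Lambda'_{\bold N^0}$ is spanned over $K'$ by
the elements $\det(q-y)\pi_y$. By 3.3(i) and 4.2 we have
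$\Theta_h(X)v\in\Lambda'$. Using 3.4(a), we conclude:

(a) $f_h(y)/\det(q-y)\in K'$ for all $h\in\hat\ch_n$ and $y\in W$.

\noindent It remains to study the point $q=1$.

\proclaim{Lemma 4.4}Let $x,y\in W$ with $m(x)\ne m(y)$. Then
$$\sum_{\lambda,\mu}\tr(x,\lambda)A'_{\lambda,\mu}\tr(y,\mu)=0.$$
\endproclaim
By 4.3 and the orthogonality relations,
$\sum_\lambda\tr(x,\lambda)|\lambda\rangle=\pi_{x^{-1}}$. This product has $m(x)$
factors of the form $\pi_{k,1}$. In every sector, multiplication by $\pi_{k,1}$
is the operator $\widehat{z^k}$, which commutes with $F$. So the principal
component of $F\pi_{x^{-1}}$ is divisible by the product of these factors. It is
then a linear combination of the $\pi_y$ with $m(y)\ge m(x)$. This proves the
lemma when $m(y)<m(x)$. The other case follows since $A'$ is symmetric.

\subhead 4.5\endsubhead
Let $\beta\in\cb$ have image $w$. By 1.2(a),(b), the coefficient of $\nu^j$ in
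$\rho(\beta)$ is a linear combination of elements $x$ with $m(x)\le m(w)+j$. By
4.4, $f_\beta(y)$ vanishes at $q=1$ to order at least $m(y)-m(w)$. Since
$\det(q-y)$ vanishes there to order $m(y)$, we see from 4.3(a) that
$\Psi_{\beta,E}\in\CC[q^{\pm1}]$.

Next we expand in powers of $q^{-1}$. We have
$$\det(q-y)^{-1}=\sum_{k\ge0}q^{-n-k}\tr(y,S^kV).$$
Together with 3.4(b), this shows that $\Psi_{\beta,E}$ has integer coefficients.

Finally, in the seminormal form \cite{AK} with $u_a=\zeta^aq^{s_a}$, all matrix
entries of $T_0,\dots,T_{n-1}$ are regular at $q=0$. (Besides the $u_a$, they are
the functions $(q-1)/(1-t)$, $(1-qt)/(1-t)$, $(q-t)/(1-t)$, $t(1-q)/(1-t)$, where
$t\ne1$ is a root of unity times a power of $q$.) Also $\det(q-y)\ne0$ at $q=0$.
So $\Psi_{\beta,E}$ is regular at $q=0$ if $\beta$ is a product of the $T_i$.
Theorem 0.3 is proved, and so is the same statement for $\epsilon=0$.

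\subhead 4.6\endsubhead
Let $\epsilon=0$ and let $W^*=G(e,e,n)\subset W$. Its Hecke algebra is the
subalgebra of $\ch$ generated by $T_0^{e-1}T_1T_0,T_1,\dots,T_{n-1}$. By
construction, induction from $W^*$ to $W$ intertwines the Fourier matrix of $W^*$
\cite{M95, \S6} with our $A'$. So for $h$ in this subalgebra, the function $f_h$
of $W$ is induced from the function $f_h$ of $W^*$. Denote by $\Psi^*$ the matrix
0.2 for $W^*$. Frobenius reciprocity and 4.5 give
$$\sum_{E\in\Irr(W^*)}(\lambda|_{W^*}:E)\Psi^*_{\beta,E}\in\ZZ[q^{\pm1}]
\tag a$$
for all braids $\beta$ of $W^*$ and all $\lambda\in\Irr(W)$.

Thus $\Psi^*_{\beta,E}\in\ZZ[q^{\pm1}]$ for every $E$ which extends to $W$. This
is every $E$ when $e,n$ are coprime. For the remaining $E$, (a) controls the sum
over a $W$-orbit. For $n=2$ the group $W^*$ is dihedral. If $\lambda,\mu$ each
consist of two boxes, in components which differ by $j\ne0$ and $k\ne0$
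respectively, then $eA'_{\lambda,\mu}=(2-\zeta^{jk}-\zeta^{-jk})/e$, in agreement
with \cite{L24, 5.2}.

\head 5. Periodic braids\endhead
\subhead 5.1\endsubhead
In this section $W$ is an irreducible spetsial group and all $k_H$ are $1$. Let
$d_i$ be the degrees of $W$ and let $P_W=\prod_i(q^{d_i}-1)/(q-1)$. Let $\Feg_E$
be the graded multiplicity of $E$ in the coinvariant algebra of $S(V)$. We use
the following known facts.

(a) The algebra $\ch$ has a symmetrizing trace
$\tau=\sum_Ec_E^{-1}\tr(\cdot,E_q)$ over $\CC[q^{\pm1}]$, namely the canonical
trace of Brou\'e, Malle and Michel \cite{CCPP}.

(b) The generic degrees $\Deg_E=P_W/c_E$ are polynomials in $q$. Statements (a)
and (b) also hold for every parabolic subgroup of $W$, since its irreducible
factors are spetsial \cite{M00, \S8}.

(c) We have $\sum_E\Feg_EA'_{E,E'}=\Deg_{E'}$, and $A'_{E,E'}=0$ unless
$\kappa_E=\kappa_{E'}$. (See \cite{M95}, \cite{BMM}, and the account in
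\cite{Mi}.)

\noindent Nothing else about $A'$ is needed; 0.4 holds for any matrix satisfying
(c). We also write $\tau$ for the trace $\sum_Ec_E^{-1}\tr(\cdot,E)$ on
$\CC((\nu))[W]$, so that $\tau\circ\rho=\tau$.

\subhead 5.2\endsubhead
Let $w,\theta,\beta$ be as in 0.4 and let $\eta=e^{2\pi i\theta}$. Since
$m(w)=0$, we have $\eta\ne1$. By 1.2(c), $\rho(\beta)$ is conjugate to
$q^{\theta\kappa}w$. By \cite{S, 4.5} we have $\tr(w,E)=\Feg_E(\eta)$. So 5.1(c)
gives
$$f_\beta(y)=\sum_Eq^{\theta\kappa_E}\Deg_E(\eta)\tr(y,E).\tag a$$
We shall also need the following statement.

(b) If $W'$ is the stabilizer of a nonzero vector, then $P_W/P_{W'}$ vanishes at
$q=\eta$.

\noindent By \cite{S, 3.4}, the order of vanishing of $P_W$ at $\eta$ is the
largest dimension of an $\eta$-eigenspace of an element of $W$, and likewise for
$W'$. If these orders were equal, some $w'\in W'$ would have an $\eta$-eigenspace
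which is maximal for $W$. All such eigenspaces are $W$-conjugate, so this one
meets $V^0$. By \cite{S, 4.2}, $w'$ is then conjugate to $w$. This is impossible,
since $m(w')>0$.

\proclaim{Lemma 5.3}Let $y\in W$, $x\in V-\{0\}$ and $c\in\QQ$ satisfy
$yx=e^{2\pi ic}x$. Let $W'$ be the stabilizer of $x$. Then
$P_{W'}\tau(q^{c\kappa}y)$ is an entire function of $\nu$.
\endproclaim
Fix a $W$-invariant hermitian metric. Let $\Omega$ be a ball with centre $x$ which
meets only those $H\in\ca$ that contain $x$. These are the reflecting hyperplanes
of $W'$. Take the base point $x_0$ in $\Omega\cap V^0$. Let
$\omega',M',\rho',\ch',\tau'$ be the objects attached to $W'$. The inclusion of
$\Omega\cap V^0$ in $V^0$ gives a homomorphism $\iota:\ch'\to\ch$.

We first compare $\omega$ with $\omega'$. We claim that there are unique
holomorphic maps $\Gamma_k:\Omega\to\CC[W]$ such that
$$\Gamma_0=1,\qquad d\Gamma_{k+1}=\Gamma_k\omega-\omega'\Gamma_k,\qquad
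\Gamma_{k+1}(x)=0.$$
Suppose that $\Gamma_0,\dots,\Gamma_k$ exist. By uniqueness,
$\Gamma_k(up)=u\Gamma_k(p)u^{-1}$ for $u\in W'$. So $\Gamma_k(p)$ commutes with
$\sigma_H$ when $p\in H\cap\Omega$, and $\Gamma_k\omega-\omega'\Gamma_k$ has no
poles. This form is closed, because $\omega\wedge\omega=\omega'\wedge\omega'=0$.
Hence $\Gamma_{k+1}$ exists, and the claim follows.

Put $\Gamma=\sum_k\nu^k\Gamma_k$, a formal power series. For a path $\gamma$ in
$\Omega\cap V^0$ from $p$ to $p'$, the differential equations give
$$M_\gamma=\Gamma(p)^{-1}M'_\gamma\Gamma(p').\tag a$$
Write $G=\Gamma(x_0)$. From (a) and the equivariance of $\Gamma$ we get
$$G\rho(\iota(h'))G^{-1}=\rho'(h')\qquad(h'\in\ch').\tag b$$

The unitary map $g=e^{-2\pi ic}y$ fixes $x$. It satisfies
$g^*\omega=y\omega y^{-1}$ and $g^*\omega'=y\omega'y^{-1}$. By uniqueness again,
$\Gamma(gx_0)=yGy^{-1}$. Choose a path $\gamma$ in $\Omega\cap V^0$ from $x_0$ to
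$gx_0$, and follow it by the path $t\mapsto e^{2\pi ict}gx_0$, which ends at
$yx_0$. Let $\beta_y\in\cb$ be the resulting braid. By (a) and 1.2(c),
$$G\rho(\beta_y)G^{-1}=M'_\gamma q^{c\kappa}y.\tag c$$

Let $(t_i)$ and $(t_i^\vee)$ be bases of $\ch'$ which are dual for $\tau'$. Put
$$h'=\sum_iP_{W'}\tau'\bigl(M'_\gamma{}^{-1}\rho'(t_i^\vee)\bigr)t_i.$$
We have $M'_\gamma{}^{-1}\in\co[W']$, and $P_{W'}\tau'$ is a combination of
characters of $W'$ with polynomial coefficients, by 5.1(b). So
$h'\in\co\otimes\ch'$. Since $\rho'$ is an isomorphism over $\CC[[\nu]]$, we have
$\rho'(h')=P_{W'}M'_\gamma{}^{-1}$. Now (b) and (c) give
$$P_{W'}q^{c\kappa}y=G\rho(\iota(h')\beta_y)G^{-1}.$$
Applying $\tau$, we find $P_{W'}\tau(q^{c\kappa}y)=\tau(\iota(h')\beta_y)$. This
is an equality of expansions at $\nu=0$ of meromorphic functions, and the right
hand side is entire. The lemma is proved.

\subhead 5.4\endsubhead
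We prove Theorem 0.4. Denote the right hand side of 5.2(a) by $\phi(\nu,y)$, and
extend it linearly to $y\in\CC[W]$.

Suppose that $e^{2\pi ic}$ is an eigenvalue of $y\in W$. Let $W'$ be the
stabilizer of a corresponding eigenvector. By 5.3, the function
$$\sum_Ee^{2\pi i\nu c\kappa_E}\Deg_E(q)\tr(y,E)=P_W\tau(q^{c\kappa}y)$$
is the product of $P_W/P_{W'}$ and an entire function. By 5.2(b) it vanishes at
$\nu=\theta$. But its value at $\nu=\theta$ is $\phi(c,y)$. Thus

(a) $\phi(c,y)=0$ whenever $e^{2\pi ic}$ is an eigenvalue of $y$.

\noindent Now let this eigenvalue have multiplicity $k$, and let $j<k$. We have
$$(d/d\nu)^j\phi(\nu,y)=(2\pi i\theta)^j\phi(\nu,\kappa^jy).$$
By 1.2(b), $\kappa^jy$ is a linear combination of elements of $W$ which have the
eigenvalue $e^{2\pi ic}$. So (a) shows that $\phi(\nu,y)$ vanishes at $\nu=c$ to
order at least $k$. Hence $f_\beta(y)/\det(q-y)$ is an entire function of $\nu$.
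It is also a rational function of a root of $q$, so it is a Laurent polynomial in
that root. This completes the proof.

\head 6. Examples\endhead
\subhead 6.1\endsubhead
Let $W=G(e,1,1)$, and let $\gamma$ be the character of $V$. We have
$A'_{1,1}=1$, $A'_{1,\gamma^a}=0$ and
$A'_{\gamma^a,\gamma^b}=(1-\zeta^{-ab})/e$ for $a,b\ne0$. For $0<j<e$ we find
$f_{T_0^j}=q^j-\gamma^j$. Writing $\Psi_\beta=\sum_E\Psi_{\beta,E}E$, we get
$$\Psi_{T_0^j}=q^{j-1}+q^{j-2}\gamma+\dots+\gamma^{j-1},\qquad
\Psi_1=1+\gamma+\dots+\gamma^{e-1}.$$

\subhead 6.2\endsubhead
Let $W=G(3,1,2)$ and $\beta=(T_0T_1)^4$. This is the braid of 0.4 with $w$ the
scalar $\zeta^2$ and $\theta=2/3$. From 3.2 one computes
$$f_\beta=q^8(2,-,-)-q^4(1,1,-)-2q^4(-,-,2)+2q^2(-,1,1)-(-,11,-).$$
Division by $\det(q-y)$ gives
$$\align\Psi_\beta={}&(q^6+q^3-1)(2,-,-)+(q^5+q^2)(1,1,-)+q^4(-,2,-)\\
&+(q^4-q)(1,-,1)+q^3(11,-,-)+q^3(-,1,1)-q^2(-,-,2).\endalign$$
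These seven representations first occur in $S(V)$ in degrees $0,1,2,2,3,3,4$. The
rule of \cite{L24, 3.2} discards the last one, whose leading coefficient is
negative, and then looks for the largest degree. Here that degree is attained
twice, with equal coefficients.

\Refs
\widestnumber\key{CCPP}
\ref\key AK\by S. Ariki and K. Koike\paper A Hecke algebra of
$(\ZZ/r\ZZ)\wr S_n$ and construction of its irreducible representations
\jour Adv. Math.\vol106\yr1994\endref
\ref\key BMM\by M. Brou\'e, G. Malle and J. Michel\paper Split spetses for
primitive reflection groups\jour Ast\'erisque\vol359\yr2014\endref
\ref\key BMR\by M. Brou\'e, G. Malle and R. Rouquier\paper Complex reflection
groups, braid groups, Hecke algebras\jour J. reine angew. Math.\vol500\yr1998
\endref
\ref\key CCPP\by E. Chavli, M. Chlouveraki, G. Pfeiffer and K. Psaromiligkos
\paper The BMM symmetrising trace conjecture holds for all complex reflection
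groups\jour arXiv:2611.21912\endref
\ref\key Cu\by M. Cuntz\paper Fusion algebras for imprimitive complex reflection
groups\jour J. Algebra\vol311\yr2007\endref
\ref\key DJM\by R. Dipper, G. James and A. Mathas\paper Cyclotomic $q$-Schur
algebras\jour Math. Z.\vol229\yr1998\endref
\ref\key GJ\by S. Griffeth and D. Juteau\paper $W$-exponentials, Schur elements,
and the support of the spherical representation of the rational Cherednik
algebra\jour arXiv:1707.08196\endref
\ref\key L24\by G. Lusztig\paper From classes in the Weyl group to strata
\jour arXiv preprint\yr2024\endref
\ref\key LY\by G. Lusztig and Z. Yun\paper From conjugacy classes in the Weyl
group to representations\jour arXiv preprint\yr2019\endref
\ref\key Mac\by I. G. Macdonald\book Symmetric functions and Hall polynomials,
2nd ed.\publ Oxford Univ. Press\yr1995\endref
\ref\key M95\by G. Malle\paper Unipotente Grade imprimitiver komplexer
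Spiegelungsgruppen\jour J. Algebra\vol177\yr1995\endref
\ref\key M00\by G. Malle\paper On the generic degrees of cyclotomic algebras
\jour Represent. Theory\vol4\yr2000\endref
\ref\key Mi\by W. Miller\paper Rational Catalan numbers for complex reflection
groups\jour arXiv:2310.12354\endref
\ref\key MS\by H. Morton and P. Samuelson\paper The HOMFLYPT skein algebra of
the torus and the elliptic Hall algebra\jour Duke Math. J.\vol166\yr2017\endref
\ref\key S\by T. A. Springer\paper Regular elements of finite reflection groups
\jour Invent. Math.\vol25\yr1974\endref
\ref\key T\by M.-T. Q. Trinh\paper From the Hecke category to the unipotent
locus\jour arXiv:2106.07444\endref
\endRefs
\enddocument
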